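\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ha}{\mathbb H}
\newcommand{\Dc}{\mathbb D}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Og}{\mathrm O}
\newcommand{\Ug}{\mathrm U}
\newcommand{\Zc}{\mathcal Z}
\newcommand{\Wreg}{W^{\mathrm{reg}}}
\newcommand{\Winj}{W^{\mathrm{inj}}}
\newcommand{\wt}{\widetilde}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

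\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\title[Regularity of symmetry breaking operators]{A regularity theorem for the symmetry breaking operators of real dual pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(G,G')$ be an irreducible real reductive dual pair in $\Sp(W)$ with $\dim G\le \dim G'$. Each representation $\Pi\otimes\Pi'$ in Howe's correspondence has an essentially unique symmetry breaking operator, whose Weyl symbol is an invariant eigendistribution on $W$. We determine the pairs for which the analogue of Harish-Chandra's regularity theorem holds. All these symbols are locally integrable functions if and only if $\dim G=\dim G'$, or the two groups are $\Sp_{p,q}$ and $\Og^*_{2n}$ with $n-p-q\in\{0,1\}$, or $G'$ is compact. Nothing is assumed about the representations. For every pair we express the symbol on the regular set through confluent hypergeometric functions. Outside one orthogonal family, multiplication by an explicit power of the determinant of the moment map turns the symbol into a function.
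\end{abstract}

\maketitle
\tableofcontents

\section*{\bf Introduction}

Let $W$ be a real symplectic space, $\omega$ the Weil representation of the metaplectic group $\wt\Sp(W)$, and $(G,G')$ an irreducible reductive dual pair in $\Sp(W)$. Howe \cite{How89} showed that an irreducible representation $\Pi\otimes\Pi'$ of $\wt G\times\wt G'$ is a quotient of $\omega^\infty$ in at most one way. When it is a quotient, the quotient map is called its symmetry breaking operator. The Weyl symbol of this operator is a tempered distribution $f_{\Pi\otimes\Pi'}$ on $W$, known as the intertwining distribution \cite{Prz93}. It is invariant under $G\times G'$, and it is an eigendistribution for the twisted convolution by $\mathcal U(\g)^G$. It therefore plays the role of a character for Howe's correspondence.

The basic fact about characters is Harish-Chandra's theorem that they are locally integrable functions \cite{HC65}. This is what allows one to recognize a character from a formula on the regular set. McKee, Pasquale and Przebinda set out in \cite{MPP15} to build the corresponding theory on $W$, using the orbit geometry of \cite{Prz06}. They proved an integration formula and the smoothness of $f_{\Pi\otimes\Pi'}$ on the regular set, and they noted that regularity on all of $W$ usually fails. In \cite{MPP21} they computed $f_{\Pi\otimes\Pi'}$ when one member of the pair is compact, by integrating $\omega$ against a character of that member. Their formula may contain derivatives of delta distributions, depending on the relative size of the groups. For a noncompact group the same integral diverges for many representations, and we know of no earlier general regularity result along the singular set.

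Here we settle the regularity question for all irreducible real dual pairs. Order the pair so that $\dim G\le\dim G'$. Theorem \ref{thm:main} says that all intertwining distributions are locally integrable in exactly three situations: when $\dim G=\dim G'$, for two quaternionic families, and when $G'$ is compact. The first situation covers
\[
(\GL_n,\GL_n),\qquad (\Ug_{p,q},\Ug_{r,s})\ \text{ with } p+q=r+s,\qquad (\Sp_{2n},\Og_{2n+1}),
\]
in all their real and complex forms. In these situations a symmetry breaking operator is determined by the restriction of its symbol to the regular set, whether or not the representations are tempered or unitary. Theorem \ref{thm:reg} gives the form of that restriction for every pair. Theorem \ref{thm:pole} bounds the order of the singularity for every pair outside one orthogonal family. We do not compute the constants in Theorem \ref{thm:reg} in terms of the parameters of $\Pi$.

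Our method comes from the study of constant coefficient systems on the tangent space of a symmetric space. Sekiguchi \cite{Sek85} excluded solutions with singular support by means of a numerical invariant of nilpotent elements, which is essentially our $m(X)$. Galina and Laurent \cite{GL04} obtained local integrability, under a stronger numerical condition, from $b$-functions and quasi-homogeneous slices. Harinck \cite{Har14}, following Atiyah, used dilations transversal to a stratum. The comparison of a homogeneous distribution on the nilpotent cone with its Fourier transform is used in \cite{JR96} and \cite{AG09}. Solutions with singular support on polar representations are studied in \cite{BNS21}. These results do not cover our system, whose coefficients are not constant. Moreover, for an ortho-symplectic pair $W$ belongs to a grading of order four and in general has no invariant quadratic form. The main point of our proof is that the growth of a solution transversal to a stratum is controlled by the principal symbols alone. We combine this with an explicit formula for the radial parts and an inequality for nilpotent orbits valid in all relative sizes.

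Section \ref{sec:not} fixes the notation and section \ref{sec:ex} shows the phenomena in rank one. Section \ref{sec:gr} describes the slices. The results are stated in section \ref{sec:main}. Section \ref{sec:rad} treats the regular set, and sections \ref{sec:nil}--\ref{sec:proof} contain the descent. Section \ref{sec:conv} produces, for each remaining pair, an intertwining distribution which is not a function. The inequality for nilpotent orbits is proved in the appendix.

\section{\bf Notation and preliminaries}\label{sec:not}

The groups $G$ and $G'$ are the isometry groups (type I) or the general linear groups (type II) of vector spaces $V$ and $V'$ over $\Dc=\R$, $\C$ or $\Ha$. We assume that $\dim G\le\dim G'$. If equality holds in an ortho-symplectic pair, we let $G$ be the symplectic member. The complexified pair is one copy (two copies, if $G$ is a complex group) of
\[
(\GL_d,\GL_{d'}),\qquad(\Sp_d,\Og_{d'})\qquad\text{or}\qquad(\Og_d,\Sp_{d'}),
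\]
where $d$ and $d'$ are the sizes of the matrices. Put $\ve=0,1,-1$ respectively, and
\[
k=d'-d-\ve .
\]
Then $k\ge0$, and $k=0$ if and only if $\dim G=\dim G'$. Our convention gives $k\ge1$ when $\ve=-1$. We call the pair \emph{exceptional} if $\ve=-1$ and $d$ is odd. Let $l$ be the rank of $\g_\C$. For a pair which is not exceptional,
\begin{equation}\label{eq:dim}
\dim W=2\dim\g+2lk .
\end{equation}
We write $\s=\g\oplus\g'$, and $S$ for the identity component of $G\times G'$. The letter $C$ denotes nonzero constants which may change from line to line.

We use the Weyl calculus as in \cite[\S1]{MPP21}. It attaches to $f\in\mathcal S'(W)$ an operator $\Op(f)$ from $\omega^\infty$ to the space of distribution vectors, and $\omega(\tilde g)=\Op(T(\tilde g))$ for a distribution $T(\tilde g)$ supported in $(g-1)W$. Define the moment map $y:W\to i\g^*$ by
\[
\langle y(w),x\rangle=\tfrac{\pi i}{2}\langle x(w),w\rangle .
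\]
If $c(x)=(x+1)(x-1)^{-1}$ is defined and $\tilde c(x)$ lies over it, then
\begin{equation}\label{eq:T}
T(\tilde c(x))=\Theta(\tilde c(x))\,e^{\langle y(w),x\rangle},\qquad \Theta(\tilde c(x))^2=C\det(1-x)_W .
\end{equation}

For $z\in\mathcal U(\g_\C)$ define the twisted convolution $\ell(z)$ by $\Op(\ell(z)f)=d\omega(z)\Op(f)$. It is a differential operator with polynomial coefficients. For $x\in\g$ it has order two, and its principal symbol is $C\langle y(\xi),x\rangle$, where covectors $\xi$ are identified with vectors by the symplectic form. This symbol does not depend on the base point.

Let $\Zc$ be the center of $\mathcal U(\g_\C)$. We call a distribution $f\in\mathcal D'(W)$ \emph{admissible} if it is $S$-invariant and $\dim\ell(\Zc)f<\infty$. Every intertwining distribution is admissible, because $\Zc$ is a finite module over $\mathcal U(\g_\C)^G$.

Let $\h\subseteq\g_\C$ be the diagonal Cartan subalgebra, with standard coordinates $x_1,\dots,x_l$ and dual coordinates $y_1,\dots,y_l$ on $\h^*$. Let $\mathcal W$ be the Weyl group, $\pi_\g$ the product of the positive roots, $D$ the Weyl denominator, and $\gamma:\Zc\to\C[\h^*]^{\mathcal W}$ the Harish-Chandra isomorphism. The element $-c(x)$ has coordinates $t_j=(1+x_j)/(1-x_j)$. A computation root by root gives
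\begin{equation}\label{eq:cay}
\det(1-x)_W=\prod_j(1-x_j^2)^{d'},\qquad D(-c(x))=C\,\pi_\g(x)\prod_j(1-x_j^2)^{-\frac{d+\ve-1}2}.
\end{equation}

The semisimple part of $y(w)$ is conjugate to a point $(y_1(w),\dots,y_l(w))$ of $\h^*$, unique up to $\mathcal W$. Put $\Delta=y_1\cdots y_l$. Then $|\pi_\g|$ and $|\Delta|$ are invariant functions on $W$, homogeneous of degrees $\dim\g-l$ and $2l$. An element of $W$ gives a linear map $V\to V'$. Let $\Winj$ be the set where this map is injective, and let
\[
\Wreg=\{w\in\Winj;\ \Delta\,\pi_\g\neq0 \text{ at } w\}.
\]
The map $y$ is a submersion on $\Winj$, since the stabilizers in $\g$ are trivial there. By Witt's theorem, the $S$-orbits in $\Wreg$ are locally the level sets of $y_1,\dots,y_l$.

\section{\bf The pair $(\Ug_1,\Ug_{p,q})$}\label{sec:ex}

This example is known; see \cite{MPP21}. Here $k=p+q-1$, and $y$ is a real multiple of the hermitian form of signature $(p,q)$. By \eqref{eq:T}, the integral of $T$ against a genuine character of $\wt\Ug_1$ is a multiple of
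\begin{equation}\label{eq:kappa}
f=\int_{i\R}\kappa_\mu(x)e^{xy}\,dx,\qquad \kappa_\mu(x)=(1+x)^{\frac{k-1}2+\mu}(1-x)^{\frac{k-1}2-\mu},
\end{equation}
where $\mu\in\frac{k-1}2+\Zb$. The function $\kappa_\mu$ is rational of degree $k-1$. Its Fourier transform is a bounded function plus, if $k\ge1$, a distribution of order exactly $k-1$ supported at $y=0$. If $pq=0$, the form $y$ has no zeros on $W\setminus\{0\}$ and this term is not seen there. If $pq\ne0$, then $y^{k-1}f$ contains a nonzero multiple of $\delta(y)$. So the factor $y^k$ is needed to obtain a function.

\section{\bf Dual pairs as graded Lie algebras}\label{sec:gr}

Let $\fl=\mathfrak{gl}_\Dc(V\oplus V')$, and let $\mathsf S$ be $1$ on $V$ and $-1$ on $V'$. We realize $W$ as a space of endomorphisms which anticommute with $\mathsf S$, as in \cite{Prz06} and \cite[\S3]{MPP21}. The symplectic form is $\tr_{\Dc/\R}(\mathsf Sww')$. After identifying $i\g^*$ with $\g$, the moment $y(w)$ is a fixed multiple of $w^2|_V$. In particular, $w$ is nilpotent if and only if $y(w)$ is.

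In type II, $\fl=\s\oplus W$ is a $\Zb/2$-grading. In type I there is a $\Zb/4$-grading with $\fl_0=\s$, $\fl_1=W$, $\fl_2$ the space of self-adjoint elements commuting with $\mathsf S$, and $\fl_3=\mathsf SW$. In both cases the trace form identifies $W^*$ with $\fl_{-1}=\mathsf SW$.

We use three facts about graded reductive Lie algebras \cite{Vin76}. The Jordan components of an element of degree $1$ have degree $1$. A nilpotent element $X$ of degree $1$ belongs to an $\mathfrak{sl}_2$-triple $(X,H,Y)$ of degrees $(1,0,-1)$; for $X=0$ we take the zero triple. These two facts hold over $\R$ as well as over $\C$. Finally, there are finitely many complex nilpotent orbits in degree $1$. Applying the second fact in the centralizer of the semisimple part $w_s$ of $w\in W$, we get
\begin{equation}\label{eq:closure}
w_s\in\overline{S\cdot w}.
\end{equation}

Fix a semisimple $w_0\in W$, with centralizers $\fl^{w_0}$ and $\s^{w_0}$. Then
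\[
W=[\s,w_0]\oplus\fc\oplus U,
\]
where $\fc$ and $U$ are the parts of degree $1$ of the center and of the derived algebra of $\fl^{w_0}$. The kernel and the image of $w_0$ give a decomposition
\begin{equation}\label{eq:slice}
U=W_0\oplus U_1 .
\end{equation}
Here $W_0$ is the symplectic space of the dual pair $(G_0,G_0')$ attached to $\ker w_0$. This pair has the same $\ve$ and $k$, and it is exceptional only if $(G,G')$ is. Let $l_0$ and $\Delta_0$ be the corresponding $l$ and $\Delta$.

The complexified centralizer of $w_0$ on its image is a sum of algebras $\mathfrak{gl}_n$, indexed by the eigenspaces of $w_0$. The cyclic group defining the grading permutes them freely, because its element of order two is the conjugation by $\mathsf S$, which changes the signs of the eigenvalues. Hence $(U_1)_\C$ is a direct sum of adjoint representations $\mathfrak{sl}_n$. The dual $U^*\subseteq\fl_{-1}$ has the same structure.

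Let $\Omega=\Omega_\fc\times B$ be a product of small balls around $0$ in $\fc$ and in $U$. The map $S\times\Omega\to W$ sending $(s,c,v)$ to $s(w_0+c+v)$ is a submersion. An invariant distribution $f$ therefore has a restriction $f|_\Omega$, which is $\s^{w_0}$-invariant. The distribution $f$ is zero, or locally integrable, near $w_0+c+v$ if and only if $f|_\Omega$ is so near $(c,v)$. The $y_j$ are proportional to the squares of the eigenvalues of $w_0+c+v$. So on $\Omega$ we have two-sided estimates
\begin{equation}\label{eq:asymp}
|\pi_\g|\asymp|\pi_U(v)|,\qquad|\Delta|\asymp|\Delta_0(v)|,
\end{equation}
where $\pi_U$ is the product of $\pi_{\g_0}$ and of the positive roots of the summands $\mathfrak{sl}_n$. More precisely, $\Delta/\Delta_0$ is a smooth nonvanishing function for a suitable choice of branches.

Let $X\in U$ be nilpotent, with a triple $(X,H,Y)$ in $\fl^{w_0}$. Let $N$ be the kernel of $\ad Y$ in $U$, so that $U=[\s^{w_0},X]\oplus N$. The eigenvalues of $1-\frac12\ad H$ on $N$ are at least $1$. Put
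\[
m(X)=\tr\big((1-\tfrac12\ad H)|_N\big).
\]
This number can be computed after complexification, and it is additive over the summands of $U_\C$. On a summand $\mathfrak{sl}_n$ it equals $\frac12(\dim\mathfrak{sl}_n+\dim\mathfrak{sl}_n^X)$. The summand $W_0$ is covered by the following proposition, stated for $w_0=0$ and proved in Appendix \ref{app}.

\begin{pro}\label{pro:m}
Suppose that the pair is not exceptional, and let $X\in W$ be nilpotent.
\begin{enumerate}
\item We have $m(X)>\dim\g$.
\item If the pair is quaternionic of type I and $k=1$, or if $G'$ is compact and $k\ge1$, then $m(X)>\dim\g+(2k-1)l$.
\end{enumerate}
\end{pro}

\section{\bf Main results}\label{sec:main}

Consider the ordinary differential operator
\[
L=\tfrac12\big(y-y\,\partial_y^2-(k+1)\,\partial_y\big).
\]
Its eigenfunctions with eigenvalue $\mu$ are the functions $e^{-y}M(2y)$, where $M$ solves Kummer's equation with parameters $\frac{k+1}2-\mu$ and $k+1$.

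\begin{thm}\label{thm:reg}
Let $f$ be an admissible distribution for any irreducible dual pair. Its restriction to $\Wreg$ is a real analytic function $F$. Locally, $\pi_\g F$ is a finite sum of products
\[
\varphi_1(y_1)\cdots\varphi_l(y_l)
\]
of generalized eigenfunctions of $L$. If $\Zc$ acts on $f$ by the character with parameter $\mu\in\h^*$, then the $l$-tuples of eigenvalues belong to $\mathcal W\mu$, and for regular $\mu$ the $\varphi_j$ are eigenfunctions. For every $\epsilon>0$, on every bounded subset of $\Wreg$,
\begin{equation}\label{eq:bound}
|F|\le C\,|\pi_\g|^{-1}|\Delta|^{-k-\epsilon}.
\end{equation}
\end{thm}

Put $k'=k+1$ if $\ve=1$ and $k$ is odd, and $k'=k$ otherwise. If the pair is not exceptional, $\Delta^{k'}$ is an $S$-invariant polynomial on $W$.

\begin{thm}\label{thm:pole}
Suppose that the pair is not exceptional. For every admissible distribution $f$, the function $\Delta^{k'}F$ is locally integrable on $W$, and $\Delta^{k'}f=\Delta^{k'}F$.
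\end{thm}

Section \ref{sec:ex} shows that the exponent cannot be lowered in general. The exceptional pairs have to be omitted: for $(\Og_1,\Sp(W))$ we have $\Delta=1$, and the intertwining distributions contain the Dirac measure at $0$.

\begin{thm}\label{thm:main}
For an irreducible real reductive dual pair with $\dim G\le\dim G'$ the following are equivalent.
\begin{enumerate}
\item Every admissible distribution on $W$ is a locally integrable function.
\item Every intertwining distribution $f_{\Pi\otimes\Pi'}$ is a locally integrable function.
\item One of these conditions holds:
\begin{enumerate}
\item $\dim G=\dim G'$;
\item $\{G,G'\}=\{\Sp_{p,q},\Og^*_{2n}\}$ with $n=p+q$ or $n=p+q+1$;
\item $G'$ is compact.
\end{enumerate}
\end{enumerate}
If \textup{(3)} fails, then \textup{(2)} already fails for a tempered $\Pi$.
\end{thm}

Condition (a) means $k=0$. Condition (b) describes the quaternionic pairs of type I with $k=1$.

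\begin{cor}
Suppose that one of \textup{(a)}, \textup{(b)}, \textup{(c)} holds and that $\Pi\otimes\Pi'$ occurs in Howe's correspondence. Then $f_{\Pi\otimes\Pi'}$ is nonzero on $\Wreg$ and is determined by its restriction to that set. It annihilates every $\phi\in C_c^\infty(W)$ whose regular semisimple orbital integrals vanish. The symmetry breaking operator is not a differential operator in any Schr\"odinger model.
\end{cor}

\begin{proof}
The first statement is immediate. The second follows from the integration formula \cite[Theorem 21]{MPP15}, which decomposes the Lebesgue measure of $W$ into regular orbital integrals. If $\Op(f)$ is a differential operator, then $f$ is supported in a Lagrangian subspace \cite[\S5]{MPP21}, which is a null set.
\end{proof}

\begin{rem}
For $(\Sp_l,\Og^*_{2l+2})$, with $\Sp_l$ compact, the formula of \cite{MPP21} contains Dirac measures. This is consistent with (b), because they are applied to orbital integrals which are continuous and odd in each variable.
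\end{rem}

\section{\bf Radial parts and the proof of Theorem \ref{thm:reg}}\label{sec:rad}

Write $L_j$ for $L$ acting on the variable $y_j$.

\begin{lem}\label{lem:rad}
Let $z\in\Zc$. Near a point of $\Wreg$, the operator $\ell(z)$ acts on holomorphic functions of $y_1,\dots,y_l$ as $\pi_\g^{-1}\circ\gamma(z)(L_1,\dots,L_l)\circ\pi_\g$.
\end{lem}

\begin{proof}
By the definition of $\ell$, applying $\ell(z)$ to $T(\tilde g)(w)$ in the variable $w$ is the same as applying $z$ in the variable $\tilde g$. By \eqref{eq:T}, this identity extends holomorphically to $w\in W_\C$ and to $g=c(x)$ with $x\in\g_\C$ small. Average it over conjugation by a compact form $G_c$ of the identity component of $G_\C$. Harish-Chandra's formula \cite[Theorem 2]{HC57} reads
\begin{equation}\label{eq:HC}
\pi_\g(x)\pi_\g(y)\int_{G_c}e^{\langle ay,x\rangle}\,da=C\sum_{s\in\mathcal W}\sgn(s)e^{\langle sy,x\rangle}\qquad(x\in\h,\ y\in\h^*).
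\end{equation}
By \eqref{eq:cay}, the average of $T(\tilde c(x))$ multiplied by $D(-c(x))\pi_\g(y)$ is therefore
\begin{equation}\label{eq:Psi}
\Psi(x,y)=C\sum_{s\in\mathcal W}\sgn(s)\prod_j(1-x_j^2)^{\frac{k+1}2}e^{x_j(sy)_j}.
\end{equation}
On class functions, $z$ acts as $D^{-1}\circ\gamma(z)(t_1\partial_{t_1},\dots,t_l\partial_{t_l})\circ D$; see \cite[Chapter X]{Kna86}. In one variable $t\partial_t=\frac12(1-x^2)\partial_x$, and
\[
t\partial_t\big((1-x^2)^{\frac{k+1}2}e^{xy}\big)=L\big((1-x^2)^{\frac{k+1}2}e^{xy}\big).
\]
The substitution $y\mapsto-y$ changes $L$ into $-L$, and $\gamma(z)$ is $\mathcal W$-invariant. Hence the two operators in the lemma agree on $\pi_\g^{-1}\Psi(x,\cdot)$ for all small $x$. Expanding in $x$, we see that they agree on all $\mathcal W$-invariant polynomials. These have arbitrary jets at a point where $\pi_\g\neq0$, so the operators are equal.
\end{proof}

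Let $f$ be admissible. Take generators of $\Zc$ whose leading terms generate the invariant polynomials. For each of them, choose a nonconstant polynomial in it which annihilates $f$. We obtain equations
\begin{equation}\label{eq:Z}
Z_if=0\qquad(1\le i\le l).
\end{equation}
Each $Z_i$ is an $S$-invariant differential operator, of some order $\nu_i$. Its principal symbol is an invariant polynomial $p_i$ on $W^*$, independent of the base point. The common complex zeros of the $p_i$ are the nilpotent elements.

\begin{proof}[Proof of Theorem \ref{thm:reg}]
The conormal space to the orbit of $w\in\Wreg$ consists of the vectors $[x,w]$ with $x\in\g$ centralizing $y(w)$. We have $[x,w]^2|_V=-xw^2x$, which is nilpotent only if $x=0$. So the system consisting of \eqref{eq:Z} and the invariance is elliptic on $\Wreg$, and $F$ is analytic \cite[Theorem 8.6.1]{Hor83}. (The smoothness of $F$ is \cite[Corollary 29]{MPP15}.) Locally $F$ is a holomorphic function of $y_1,\dots,y_l$.

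The algebra $\C[\h^*]$ is finite over $\gamma(\Zc)$. By Lemma \ref{lem:rad} there is a polynomial $P$, of some degree $n\geq1$, with $P(L_j)(\pi_\g F)=0$ for all $j$. Thus $\pi_\g F$ belongs locally to the tensor product of the kernels of the operators $P(L_j)$. If $\Zc$ acts by the character with parameter $\mu$, then $\C[L_1,\dots,L_l]$ acts through the fiber of $\h^*\to\h^*/\mathcal W$ over $\mu$. That fiber is supported on $\mathcal W\mu$ and is reduced for regular $\mu$.

The only finite singular point of $P(L)$ is $0$. It is regular, with indicial polynomial $\prod_{i=0}^{n-1}(s-i)(s-i+k)$. Every solution is therefore $O(|y|^{-k-\epsilon})$ on a bounded sector. By semialgebraic cell decomposition, $\Wreg$ contains a dense finite union of contractible open sets, on each of which the $y_j$ have branches with values in fixed closed quadrants. On each of these sets the local formula for $\pi_\g F$ holds everywhere, by analytic continuation. This gives \eqref{eq:bound}.
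\end{proof}

\section{\bf Homogeneity along the nilpotent cone}\label{sec:nil}

In this section and the next, $w_0$, $U$ and $\Omega=\Omega_\fc\times B$ are as in section \ref{sec:gr}, with $U\ne0$. Invariance on $U$ or on $\Omega$ refers to $\s^{w_0}$. Let $m$ be the minimum of $m(X)$ over all real nilpotent elements $X$ of $U$ and of $U^*$. Let $E$ be the Euler vector field of $U$.

For $u\in\mathcal D'(\Omega)$ put $u_t(c,v)=u(c,tv)$. We write $u=O(t^a)$ if $u_t(\varphi)=O(t^a)$ as $t\to0+$, for every $\varphi\in C_c^\infty(\Omega_\fc\times U)$. The same notation is used without the variable $c$. By the Banach--Steinhaus theorem, such an estimate is uniform on bounded sets of test functions. It is therefore preserved by $E$, by derivatives in $c$ and by multiplication by smooth functions. A derivative in $v$ lowers $a$ by $1$. Multiplication by a smooth function vanishing for $v=0$ raises $a$ by $1$.

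\begin{lem}\label{lem:nil}
The following statements hold on $U$ and on $U^*$.
\begin{enumerate}
\item Let $R$ be an invariant distribution on a ball $B$ around $0$, supported in the nilpotent cone. If $R=O(t^a)$ for some $a>-m$, then $R=0$.
\item Let $h\ge0$ be an invariant measurable function, homogeneous of degree $-p>-m$ and locally integrable off the nilpotent cone. Then $h$ is locally integrable.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X$ be nilpotent, with slice $X+N$. The linear maps $\rho_t=t^{1-\frac12\ad H}$ fix $X$. They contract $X+N$ to $X$ as $t\to0$, with Jacobian $t^{m(X)}$. Hence $X+N$ is transversal to the orbits at each of its points. If $X'\ne X$ is a nilpotent point of the slice, then the curve $\rho_tX'$ lies both in the slice and in the orbit of $X'$. So the orbit of $X'$ has larger dimension than that of $X$.

(1) Suppose $R\ne0$, and choose $X\in\supp R$ with an orbit of maximal dimension. For $0<t\le1$, the restriction $r_t$ of $R_t$ to $(X+N)\cap B$ is supported at $X$, and $r_1\ne0$. By invariance, $t\partial_tR_t=ER_t$ is the derivative of $R_t$ along the generator of $\rho_t$, which is tangent to the slice. Thus $r_t=\rho_t^*r_1$. In eigencoordinates on $N$, the map $\rho_t^*$ multiplies each derivative of the Dirac measure by a power $t^\lambda$ with $\lambda\le-m(X)$. This contradicts $r_t=O(t^a)$.

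(2) Otherwise, among the points near which $h$ is not integrable, choose one, $X$, with an orbit of maximal dimension. The restriction of $h$ to $X+N$ is then locally integrable off $X$, and $h\circ\rho_t=t^{-p}h$. Cover a punctured neighborhood of $X$ in the slice by the images of a compact shell under the maps $\rho_{2^{-j}}$, $j\ge0$. The integral of $h$ over this neighborhood is at most $C\sum_j2^{-j(m(X)-p)}<\infty$, a contradiction.
\end{proof}

\section{\bf The growth of an admissible distribution on a slice}\label{sec:growth}

The next proposition holds for every dual pair. Its proof uses only the principal symbols of the operators in \eqref{eq:Z}.

\begin{pro}\label{pro:growth}
If $f$ is admissible and $\Omega$ is small, then $f|_\Omega=O(t^a)$ for every $a<m-\dim U$.
\end{pro}

\begin{proof}
Put $u=f|_\Omega$. We may assume that $u$ extends to a neighborhood of $\overline\Omega$. It then has finite order, so $u=O(t^a)$ for some $a$.

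\emph{Step 1: the equations on the slice.} The operator $Z_i$ has a radial part $Z_i^\Omega$ of order at most $\nu_i$, with $Z_i^\Omega u=0$. Let $\mathfrak q=\s\cap[w_0,\fl]$. The symbol of order $\nu_i$ of $Z_i^\Omega$ at $(c,v)$ is obtained by extending a covector by zero on $[\mathfrak q,w_0+c+v]$ and applying $p_i$. For $v=0$ this subspace is $[\s,w_0]$, for every $c$.

Let $P_i$ be the homogeneous constant coefficient operator on $U$ with symbol $p_i|_{U^*}$. Each term of $P_i-Z_i^\Omega$ either has fewer than $\nu_i$ derivatives in $v$, or has a coefficient vanishing for $v=0$. Consequently
\begin{equation}\label{eq:gain}
u=O(t^a)\quad\Longrightarrow\quad P_iu=O(t^{a+1-\nu_i}).
\end{equation}

\emph{Step 2: a $b$-function.} Let $\mathcal A$ be the Weyl algebra of $U_\C$, and let $\mathcal J$ be the left ideal generated by the $P_i$ and by the vector fields of $\s^{w_0}$. The characteristic variety of $\mathcal A/\mathcal J$ is contained in the union of the conormal bundles of the finitely many nilpotent orbits in $U_\C^*$. So $\mathcal A/\mathcal J$ is holonomic, and its endomorphism algebra is finite dimensional.

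The generators of $\mathcal J$ are homogeneous, so right multiplication by $E$ is an endomorphism. Hence $b(E)\in\mathcal J$ for some monic polynomial $b$. Taking components of degree zero, we get $b(E)=\sum_iA_iP_i$ modulo $\mathcal A\,\s^{w_0}$, where $A_i\in\mathcal A$ raises the degree of homogeneity by $\nu_i$. By \eqref{eq:gain},
\begin{equation}\label{eq:b}
u=O(t^a)\quad\Longrightarrow\quad b(E)u=O(t^{a+1}).
\end{equation}

\emph{Step 3: improving the exponent.} Assume $u=O(t^a)$. Let $a_1<\min(a+1,\,m-\dim U)$ be different from the real parts of the roots of $b$. We claim that $u=O(t^{a_1})$. The proposition follows from finitely many applications of this claim.

Suppose the claim is false. Applying the linear factors of $b$ one at a time and using \eqref{eq:b}, we find a polynomial $b_1$ and a root $\lambda$ of $b$ such that $u'=b_1(E)u$ is not $O(t^{a_1})$, while $(E-\lambda)u'$ is. Then
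\[
\partial_t(t^{-\lambda}u'_t)=O(t^{a_1-\re\lambda-1}).
\]
If $\re\lambda>a_1$, integration gives $u'=O(t^{a_1})$, which is excluded. So $\re\lambda<a_1$. Then $t^{-\lambda}u'_t$ converges to a distribution $u^0$ on $\Omega_\fc\times U$, and $u'_t=t^\lambda u^0+O(t^{a_1})$. In particular $u^0\neq0$.

The limit $u^0$ is invariant and homogeneous of degree $\lambda$ in $v$. Since $P_iu'=b_1(E+\nu_i)P_iu$, the estimate \eqref{eq:gain} gives $P_i(t^{-\lambda}u_t')=O(t^{a+1-\re\lambda})$. Hence $P_iu^0=0$ for all $i$.

Pairing $u^0$ with a suitable test function of $c$, we obtain a nonzero invariant distribution on $U$ which is homogeneous of degree $\lambda$ and annihilated by the $P_i$. It is tempered \cite[Theorem 7.1.18]{Hor83}. Its Fourier transform is invariant, is supported in the nilpotent cone of $U^*$, and is homogeneous of degree $-\dim U-\lambda$. The real part of this degree exceeds $-m$. This contradicts Lemma \ref{lem:nil}(1).
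\end{proof}

\section{\bf Proof of Theorem \ref{thm:pole} and of regularity in Theorem \ref{thm:main}}\label{sec:proof}

We treat two situations together.
\begin{itemize}
\item[(I)] The pair is not exceptional. Put $Q=\Delta^{k'}$ and $\sigma=0$.
\item[(II)] The pair is as in Proposition \ref{pro:m}(2). Put $Q=1$ and $\sigma=k$.
\end{itemize}
We show that $QF$ is locally integrable and that $Qf=QF$. Situation (I) gives Theorem \ref{thm:pole}. Together with (II), its case $k=0$ gives the implication (3)$\Rightarrow$(1) of Theorem \ref{thm:main}.

For small $\epsilon>0$ let
\[
h=|\pi_\g|^{-1-\epsilon}|\Delta|^{-\sigma-\epsilon}.
\]
By \eqref{eq:bound}, $|QF|\le Ch$ on bounded sets.

Consider the slice at a semisimple $w_0$ with $U\ne0$. By \eqref{eq:asymp}, $h$ is comparable on $\Omega$ to $h_U=|\pi_U|^{-1-\epsilon}|\Delta_0|^{-\sigma-\epsilon}$. Let $-p$ be the degree of $h_U$. The restriction $Q|_\Omega$ is a smooth function times a homogeneous polynomial in $v$ of degree $q$, where $q=2l_0k'$ in (I) and $q=0$ in (II). We claim that
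\begin{equation}\label{eq:ineq}
p<m\qquad\text{and}\qquad\tfrac12(\dim U-q)<m .
\end{equation}
There are finitely many numerical types of slices, so it is enough to check this for $\epsilon=0$. All the quantities are additive over the nonzero summands in \eqref{eq:slice}.
\begin{itemize}
\item A summand $\mathfrak{sl}_n$ contributes at most $\frac12\dim\mathfrak{sl}_n$ to each left-hand side, and strictly more to $m(X)$.
\item In (I), by \eqref{eq:dim}, $W_0$ contributes at most $\dim\g_0$ to each left-hand side. Proposition \ref{pro:m}(1) applies.
\item In (II), $W_0$ contributes $\dim\g_0+(2k-1)l_0$ and $\dim\g_0+kl_0$. Proposition \ref{pro:m}(2) applies, since its hypothesis passes to $(G_0,G'_0)$.
\end{itemize}
This proves \eqref{eq:ineq}.

Let $\mathcal O$ be the largest open subset of $W$ on which $h$ is locally integrable and $Qf=QF$. It is $S$-invariant, so by \eqref{eq:closure} it contains $w$ as soon as it contains $w_s$. We prove that it contains every semisimple $w_0$, by induction on $\dim\fl^{w_0}$.

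If $U=0$, then $w_0\in\Wreg\subseteq\mathcal O$. Suppose $U\ne0$, and take $\Omega$ small. If $(c,v)\in\Omega$ and $v$ is not nilpotent, the semisimple part of $w_0+c+v$ is $w_0+c+v_s$, whose centralizer is a proper subalgebra of $\fl^{w_0}$. By induction, $w_0+c+v\in\mathcal O$.

It follows that the homogeneous function $h_U$ is locally integrable off the nilpotent cone. By \eqref{eq:ineq} and Lemma \ref{lem:nil}(2), it is locally integrable on $U$. Hence $h$ and $QF$ are integrable near $w_0$, and $(QF)|_\Omega=O(t^{-p})$. By Proposition \ref{pro:growth}, $(Qf)|_\Omega=O(t^a)$ for all $a<m-\dim U+q$. So \eqref{eq:ineq} shows that
\[
R=(Qf-QF)|_\Omega
\]
is $O(t^a)$ for some $a>-m$. The distribution $R$ is invariant, and it vanishes where $v$ is not nilpotent. Pairing it with test functions of $c$ and applying Lemma \ref{lem:nil}(1), we get $R=0$. Thus $w_0\in\mathcal O$, and $\mathcal O=W$. \qed

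\section{\bf The remaining dual pairs}\label{sec:conv}

The implication (1)$\Rightarrow$(2) of Theorem \ref{thm:main} is clear. Assume from now on that (3) fails. Then $k\ge1$ and $G'$ is not compact. If $\Dc=\Ha$, then $k\ge3$ in type I and $k\ge2$ in type II.

For $\phi\in\mathcal S(W)$ put $\Phi(\tilde g)=T(\tilde g)(\phi)$. On a split torus, the Schr\"odinger model bounds $\Phi$ and its derivatives by $C\exp(-\frac{d'}2\sum_j|x_j|)$, while $\rho(x)\le\frac{d+\ve-1}2\sum_j|x_j|$. So $\Phi$ belongs to Harish-Chandra's Schwartz space of $\wt G$. For a finite linear combination $\Xi$ of genuine tempered characters we may therefore define
\[
f_\Xi(\phi)=\int_G\Xi(\tilde g)\,\Phi(\tilde g)\,dg .
\]
If $\Xi$ is the character of the contragredient of an irreducible tempered $\Pi$, then $f_\Xi$ is zero or is the intertwining distribution $f_{\Pi\otimes\Pi'}$; see \cite{Prz93} and \cite[\S3]{Sak16}. We recall the reason, which applies to both types. The operator $\Op(f_\Xi)$ defines an invariant hermitian form on the maximal $\Pi$-isotypic quotient of $\omega^\infty$. This form is semidefinite, because a positive definite Schwartz function acts by a positive operator in a tempered representation. By \cite{How89}, that quotient has finite length and a unique irreducible quotient. So any nonzero unitary quotient of it is irreducible.

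It is thus enough to find one $\Xi$ such that $f_\Xi$ is not locally integrable.

\subsection{The group $G$ is $\Og_{p,q}$ or $\Og_d(\C)$}
Choose a $G$-stable polarization of $W=V\otimes V'$. In the corresponding Schr\"odinger model, $\wt G$ acts by linear substitutions times a unitary genuine character $\xi$. Take $\phi$ such that $\Phi$ is the diagonal matrix coefficient of a positive Gaussian. Then $\xi^{-1}\Phi>0$.

Let $P$ be the normalizer in $G$ of a minimal parabolic subalgebra, and let $\Theta_P$ be the character unitarily induced from the trivial representation of $P$. It is tempered, because $P$ is amenable. It is a positive measure charging every component of $G$, because $P$ meets every component. For
\[
\Xi=\xi^{-1}\,\Theta_P\cdot\big(1-(-1)^d\det\big)
\]
we obtain $f_\Xi(\phi)>0$. On the support of $\Xi$ we have $\det g=-(-1)^d$, which forces $\det(g-1)=0$. So $f_\Xi$ is supported in the set of tensors of rank less than $d$. This is a null set, as $d\le d'$.

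\medskip

In the other cases the Cayley transform covers $G$ up to a null set. The push-forward $\phi\mapsto\psi=y_*\phi$ maps $C_c^\infty(\Winj)$ onto $C_c^\infty(y(\Winj))$, and by \eqref{eq:T}
\[
\Phi(\tilde c(x))=\Theta(\tilde c(x))\,\hat\psi(x),\qquad \hat\psi(x)=\int\psi(y)e^{\langle y,x\rangle}\,dy .
\]
So on $\Winj$ the distribution $f_\Xi$ is the pull-back, by a submersion, of a distribution $u$ on $y(\Winj)$. We shall choose $\Xi$ so that $u$ is not locally integrable. Note that $\dim_\Dc V'>\dim_\Dc V$, and that in type I the space $V'$ contains a hyperbolic plane.

\subsection{The group $G$ is $\Ug_l$, $\Og_2^*$ or the compact group $\Sp_l$}
For $\mu\in(\frac{k-1}2+\Zb)^l$, the quotient $D^{-1}\sum_s\sgn(s)e^{s\mu}$ is zero or, up to sign, a genuine character. For this $\Xi$, Weyl's integration formula together with \eqref{eq:cay} and \eqref{eq:HC} gives the formula of \cite{MPP21},
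\[
u(\psi)=C\int_{(i\R)^l}\prod_j\kappa_{\mu_j}(x_j)\,\widehat{F_\psi}(x)\,dx,\qquad F_\psi(y)=\pi_\g(y)\int_G\psi(gy)\,dg,
\]
with $\kappa_{\mu_j}$ as in \eqref{eq:kappa}. The functions $\kappa_{\mu_1}$ with $|\mu_1|\le\frac{k-1}2$ span the polynomials of degree less than $k$. Put $e=1$ if $G=\Sp_l$, in which case $k\geq3$, and $e=0$ otherwise. Taking a linear combination, we replace $\kappa_{\mu_1}$ by $x_1^e$. Then $u(\psi)$ depends only on $\partial_{y_1}^eF_\psi(0,\cdot)$, so $u$ is supported in the null set $\{\Delta=0\}$.

Send the first vector of an orthogonal basis of $V$ to an isotropic vector of a hyperbolic plane in $V'$. Send the others to generic multiples of orthogonal basis vectors of the complement of that plane. This gives a point $(0,y')$ of $y(\Winj)$ for which the numbers $|y'_j|$ are distinct and nonzero. If $\psi\ge0$ is positive at this point, then $\partial_{y_1}^eF_\psi(0,y')\ne0$. The products $\prod_{j\ge2}\kappa_{\mu_j}$ are a fixed nonvanishing function times all the characters of a torus. So $u(\psi)\ne0$ for some $\mu_2,\dots,\mu_l$, and $u$ is not a function.

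\subsection{All other groups}
We identify $i\g^*$ with $\g$. We first choose a parabolic subgroup $P$, with nilradical $\fn$ and Levi factor $M=M_1\times G_0$, where $M_1=(\Dc^\times)^r$. We also choose a point
\[
y^\circ=n^\circ+y'\in y(\Winj),\qquad n^\circ\in\fn,\quad y'\in\g_0 .
\]

In type II, and for $G=\Sp_d(\C)$, let $P$ be minimal, $V_1=V$ and $G_0=\{1\}$. In type II take $y^\circ=0$. For $\Sp_d(\C)$ take $y^\circ$ regular nilpotent. It corresponds to a symmetric form of corank one on $V$, and such a form embeds in $V'$.

Otherwise let $P$ be the stabilizer of an isotropic line, so $r=1$. Write $V=V_1\oplus V_0$ and $V'=V_1'\oplus V_0'$ with $V_1$, $V_1'$ hyperbolic planes and with the line contained in $V_1$. Let $(G_0,G_0')$ and $W_0$ correspond to $V_0$, $V_0'$. We have $\dim V_0'-\dim V_0\ge1$, and the difference is at least $2$ if $\Dc=\R$. So there is an injection $V_0\to V_0'$ whose moment $y'$ is elliptic, regular and invertible: take one which is diagonal for orthogonal decompositions into lines, or for $\Dc=\R$ one which maps orthogonal symplectic planes onto orthogonal definite planes. Extend it by sending the isotropic line onto an isotropic line of $V_1'$, and a complementary line of $V_1$ onto a line of $V_0'$ orthogonal to the image of $V_0$. The moment of the resulting injection has the required form.

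Let $\Xi$ be induced from $\Lambda^{\otimes r}\otimes\Xi_0$. Here $\Lambda$ is a finite linear combination of irreducible unitary characters of $\Dc^\times$, and $\Xi_0$ is a genuine tempered character for the pair $(G_0,G_0')$. The orthogonal complement of $W_0$ in $W$ has an $M$-stable polarization, so the phase of its function $\Theta$ is a unitary character of the cover of $M$. We twist the inducing representation by the inverse of this character. Put
\[
\psi_P(y)=\int_K\int_\fn\psi(a(y+n))\,dn\,da\qquad(y\in\fm),
\]
where $K$ is a maximal compact subgroup of $G$. The map $\psi\mapsto\psi_P$ commutes with the Fourier transform, and
\[
\int_{G/M}\hat\psi(gx)\,dg=C\,|\pi_\fm(x)/\pi_\g(x)|\,\widehat{\psi_P}(x).
\]
The formula for an induced character \cite[Chapter X]{Kna86} expresses $u(\psi)$ as the integral over $M$ of the inducing character against $|D/D_M|$ times the integral of $\Phi$ over the conjugates under $G/M$. In the Cayley coordinate, the Haar measure of $M$ is $C|D_M/\pi_\fm|^2\prod_j|1-x_j^2|^{-1}dx$. By \eqref{eq:cay}, the positive factors combine to $|D_M/\pi_\fm|\prod_j|1-x_j^2|^{(k-1)/2}$. Let $u_0$ be the analogue of $u$ for $(G_0,G_0')$ and $\Xi_0$. We obtain
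\begin{equation}\label{eq:ind}
u(\psi)=C\int_{\Dc^r}\kappa(x)\,\widehat{g_\psi}(x)\,dx,\qquad g_\psi(y_1)=u_0\big(\psi_P(y_1,\cdot)\big),
\end{equation}
where now $y_1\in\fm_1=\Dc^r$ and
\[
\kappa(x)=\prod_{i=1}^r\Lambda(c(x_i))\,|1-x_i^2|^b,\qquad b=\begin{cases}(k-1)/2&\text{if }\Dc=\R,\\ k-1&\text{if }\Dc=\C,\\ k-2&\text{if }\Dc=\Ha.\end{cases}
\]
Our assumptions give $b\ge0$. Choose
\[
\Lambda(t)=\big(2-\re(t/|t|)-\cos\log|t|\big)^{\lfloor b\rfloor}.
\]
The expression in parentheses is bounded and is asymptotic to $\frac12|t-1|^2$ near $1$. Also $|c(x)-1|=2/|x-1|$. So each factor of $\kappa$ is locally bounded and asymptotic to $C|x_i|^\alpha$ at infinity, where $\alpha=2(b-\lfloor b\rfloor)\in\{0,1\}$. The value $\alpha=1$ occurs only for $\Dc=\R$.

Fix $\psi\ge0$ supported close to $y^\circ$, with $\psi(y^\circ)>0$. Suppose that an element of $\fm+\fn$ is conjugate to a point of $\supp\psi$. Its eigenvalues close to $0$ are those of its component in $\fm_1$, because a regular elliptic element of $\g_0$ has no stable isotropic line. Its component in $\g_0$ is conjugate to a point close to $y'$. Thus $\psi_P(0,\cdot)$ is nonnegative, nonzero, and of the form $y_*\phi_0$ with $\phi_0\in C_c^\infty(W_0^{\mathrm{inj}})$. The corresponding function $\Phi_0$ takes the value $C\int\phi_0\ne0$ at the central element $\tilde c(0)$. By the Plancherel formula \cite{HC76}, we can choose $\Xi_0$ with $g_\psi(0)\neq0$. If $G_0$ is trivial, $g_\psi(0)=\psi_P(0)>0$.

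For $y$ near $y^\circ$, let $V_1(y)$ be the sum of the generalized eigenspaces with eigenvalues close to $0$. Let $\beta_t(y)$ be a fixed nonnegative, smooth, compactly supported function of the coefficients of the real characteristic polynomial of $t^{-1}y|_{V_1(y)}$. Put $\psi_t=\beta_t\psi$. Then
\[
g_{\psi_t}(y_1)=\beta(y_1/t)\,g_\psi(y_1)
\]
for a function $\beta\in C_c^\infty(\Dc^r)$ independent of $t$. If $\alpha=0$, arrange that $\beta(0)>0$. If $\alpha=1$, arrange that $\beta$ is nonzero and vanishes near the coordinate hyperplanes. Substitute $x/t$ for $x$ in \eqref{eq:ind}. Dominated convergence gives
\[
\lim_{t\to0}t^{r\alpha}u(\psi_t)=C\,g_\psi(0)\int_{\Dc^r}\prod_i|x_i|^\alpha\,\hat\beta(x)\,dx .
\]
The last integral is $C\beta(0)$ if $\alpha=0$, and $C\int\beta(s)\prod_is_i^{-2}\,ds$ if $\alpha=1$. So the limit is not zero. On the other hand, the $\psi_t$ are uniformly bounded, are supported in $\supp\psi$, and tend to $0$ almost everywhere. If $u$ were locally integrable, $u(\psi_t)$ would tend to $0$. This completes the proof of Theorem \ref{thm:main}. \qed

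\appendix
\section{\bf Proof of Proposition \ref{pro:m}}\label{app}

We work with one factor of the complexified pair, so $\dim V=d$ and $\dim V'=d'$. Decompose $V\oplus V'$ into irreducible $\mathfrak{sl}_2$-modules stable under $\mathsf S$, which we call strings. The weight vectors of a string lie alternately in $V$ and in $V'$. Let the $i$-th string have dimension $n_i$. Put $\epsilon_i=1$ if its highest weight vector lies in $V'$, and $\epsilon_i=-1$ otherwise. For $t\ge1$ define
\[
r_t=\#\{i;\ n_i\ge t\},\qquad e_t=\sum_{n_i\ge t,\ n_i\text{ even}}\epsilon_i,\qquad o_t=\sum_{n_i\ge t,\ n_i\text{ odd}}\epsilon_i .
\]
Then $|o_t|\le r_t$, $o_1=d'-d=k+\ve$ and $\sum_tr_t=2d+o_1$. Let $\eta_t=(-1)^{\lfloor t/2\rfloor}$. Let $\nu=4$ if $\ve=0$, and $\nu=8$ otherwise.

\begin{lem}
With this notation,
\begin{equation}\label{eq:A1}
\nu\,m(X)=4dd'+\sum_t\sigma_t,\qquad\sigma_t=r_t^2+e_t^2+o_t^2-2(k+\ve\eta_t)o_t .
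\end{equation}
\end{lem}

\begin{proof}
Suppose $\ve=0$; compare \cite{JR96} for the case $k=0$. The number $2m(X)$ is the sum of $\lambda+2$ over the irreducible summands of $\mathfrak{gl}(V\oplus V')$ whose lowest weight vector is odd, where $\lambda$ is the highest weight.

Put $n_{ij}=\min(n_i,n_j)$. The space of maps from the $j$-th string to the $i$-th has highest weights $n_i+n_j-2-2s$ for $0\le s<n_{ij}$. Conjugation by $\mathsf S$ multiplies the corresponding lowest weight vector by $\epsilon_i\epsilon_j(-1)^{n_i-1+s}$. The sum of $\lambda+2$ over $s$ is $n_in_j+n_{ij}$. The alternating sum is $n_{ij}$ if $n_{ij}$ is even, and $n_i+n_j+1-n_{ij}$ if $n_{ij}$ is odd. When $n_i$ and $n_j$ have different parities, the signed sums for $(i,j)$ and $(j,i)$ cancel. Hence
\[
4m(X)=(d+d')^2+\sum_{i,j}n_{ij}+\sum_{n_i,n_j\text{ even}}\epsilon_i\epsilon_jn_{ij}-\sum_{n_i,n_j\text{ odd}}\epsilon_i\epsilon_j(n_i+n_j+1-n_{ij}),
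\]
that is,
\begin{equation}\label{eq:A2}
4m(X)=4dd'+\sum_t(r_t^2+e_t^2+o_t^2-2o_1o_t).
\end{equation}

Suppose $\ve=\pm1$. The same triple serves for the pair $(\GL(V),\GL(V'))$. Let $m^{\GL}$ be the corresponding number, given by \eqref{eq:A2}. Denote weight spaces of $H$ by $W(i)$, $\s(i)$, and so on. For either pair, $\ad X:\s(-i-2)\to W(-i)$ is injective for $i\ge0$, so
\[
2m(X)=\sum_{i\ge0}(i+2)\dim W(-i)-\sum_{i\ge2}i\dim\s(-i).
\]
Now $W=V\otimes V'$, and $\s$ is the sum of the symmetric square of the symplectic space and the exterior square of the orthogonal one. Comparing the two pairs, we get
\[
4m(X)=2m^{\GL}+\ve\sum_{j\in\Zb}|j|\,\big(\dim V'(j)-\dim V(j)\big).
\]
A string of even dimension contributes $0$ to the last sum. A string of odd dimension contributes $\epsilon_i\sum_{t\le n_i}(1-\eta_t)$. So the sum equals $\sum_t(1-\eta_t)o_t$, and \eqref{eq:A1} follows.
\end{proof}

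We have $\nu\dim\g=4d(d+\ve)$ and $\sigma_1=r_1^2+e_1^2-o_1^2$. So \eqref{eq:A1} can be written as
\begin{equation}\label{eq:A3}
\nu\big(m(X)-\dim\g\big)=2k\sum_{t\ge1}(r_t-o_t)+\sigma_1+\sum_{t\ge2}\big(r_t^2+e_t^2+o_t^2-2\ve\eta_to_t\big).
\end{equation}
Every summand on the right is nonnegative.

\emph{Part (1).} Suppose that all the summands vanish. From $\sigma_1=0$ we get $r_1=o_1$. So all strings have odd dimension and sign $1$, and $o_t=r_t$ for all $t$. Then $r_t(r_t-\ve\eta_t)=0$ for $t\ge2$. If $\ve\ge0$, this gives $r_2=0$ and $d=0$. If $\ve=-1$, it gives $r_2\le1$ and $r_4=0$, so $d\le1$. Both are excluded.

\emph{Part (2), quaternionic case.} Here $k=1$, and by \eqref{eq:dim} we must show that $m(X)>\frac12\dim W$, that is, $\sum_t\sigma_t>0$. The triple is real, so the strings of a given dimension and sign are indexed by a basis of a quaternionic vector space viewed over $\C$. Hence every $o_t$ is even, and $\sigma_t\ge2o_t^2-4|o_t|\ge0$. If all $\sigma_t$ vanish, then $r_1=o_1=1+\ve$. This forces $\ve=1$ and $o_2=r_2$. Then $\sigma_2=2r_2^2$, so $d=0$, which is excluded.

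\emph{Part (2), compact case.} The element $H$ is semisimple with real eigenvalues, so it vanishes on $V'$. Every string of dimension greater than $1$ therefore has dimension $3$ and sign $-1$, and $o_t=-r_t$ for $t\ge2$. The right-hand side of \eqref{eq:A3} is at least
\[
(r_1-o_1)(2k+r_1+o_1)+4k\sum_{t\ge2}r_t .
\]
If $r_1>o_1$, then $r_1+o_1>2o_1\ge2k-2$. Moreover $(r_1-o_1)+\sum_{t\ge2}r_t=2d>0$. So the displayed quantity exceeds $2d(4k-2)=\nu(2k-1)l$. \qed

\end{document}
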